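\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lm}{Lemma}[subsection]
\newtheorem{pr}[lm]{Proposition}
\newtheorem{fact}[lm]{Fact}
\newtheorem{rmk}[lm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\newcommand{\wM}{\widetilde M}
\newcommand{\wZ}{\widetilde Z}
\newcommand{\m}{\mathcal}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\RH}{R\mathcal Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{The Chow motive of O'Grady $10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Cataldo, Rapagnetta and Sacc\`a expressed the Hodge structure of certain manifolds of $OG10$-type through Schur functors of the cohomology of a K3 surface of genus two. We prove that their formula is an isomorphism of rational Chow motives, for every projective K3 surface and every Mukai vector giving an O'Grady resolution. With a cubic fourfold in place of the surface, we prove it for every projective manifold of $OG10$-type with a Lagrangian fibration.
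\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

O'Grady \cite{OG} found a ten-dimensional irreducible holomorphic symplectic manifold $\wM$ by resolving a singular moduli space of sheaves on a K3 surface. Its deformations are the manifolds of $OG10$-type. Their Hodge numbers were computed by de Cataldo, Rapagnetta and Sacc\`a \cite{dCRS}, together with a more precise formula. For a Hodge structure or a motive $\s$, write $\s^{(k)}$ for its symmetric powers, $\mathbb S_\lambda\s$ for its Schur functors and $\s\tw{k}$ for the Tate twist $\s(-k)$. Set
\[
\begin{aligned}
\Phi(\s):={}&\s^{(5)}\oplus \s^{(4)}\tw1^{\oplus2}\oplus\mathbb S_{(2,2)}\s\tw1\oplus \s^{(3)}\tw2^{\oplus2}\\
&\oplus\mathbb S_{(2,1)}\s\tw2^{\oplus2}\oplus\s^{\otimes2}\tw3\oplus\s^{(2)}\tw3^{\oplus3}\oplus\s\tw4^{\oplus2}.
\end{aligned}
\]
Theorems B and B$'$ of \cite{dCRS} give an isomorphism of Hodge structures $H^*(\wM,\Q)\simeq\Phi(H^*(S,\Q))$ when $\wM$ comes from one-dimensional sheaves on a K3 surface $S$ of genus $2$.

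The cohomological picture has since been completed. Green, Kim, Laza and Robles \cite{GKLR} determined the Hodge structure of every manifold of $OG10$-type, and \cite{DHKSV} treats the intersection cohomology of singular moduli spaces of one-dimensional sheaves. The Lefschetz standard conjecture for $OG10$ is proved in \cite{HS}. Much less is known modulo rational equivalence. Floccari, Fu and Zhang \cite{FFZ}, extending \cite{Bu}, showed that the Chow motive $\h(\wM)$ is a direct summand of a sum of twisted powers of $\h(S)$. They proved the analogous statement for very general cubic fourfolds; see also \cite{Pe}. These results do not identify the summand. Cohomology alone cannot identify it, since such a summand is not known to vanish when its cohomology does. Our first result identifies it.

\begin{thmA}
Let $S$ be a projective K3 surface and let $v$ be a Mukai vector with $v^2=2$. Let $\wM$ be the symplectic resolution of the moduli space of semistable objects of class $2v$, for a generic polarization or a generic Bridgeland stability condition in the distinguished component. Then there is an isomorphism of rational Chow motives
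\[
\h(\wM)\simeq\Phi(\h(S)).
\]
\end{thmA}

For the proof we embed the main summand of $\h(\wM)$ in the motive of a larger, nonsingular moduli space $N$, by means of a Brill--Noether locus. Wall-crossing shows that $\h(N)$ is cut out of the powers of $S$ by cycles in the Beauville--Voisin ring. We then show that, up to isomorphism, the same is true of $\h(\wM)$, and that five factors of $S$ suffice. In that range cohomology does determine the motive.

The manifolds in Theorem A have Picard number at least $3$. Our second result reaches a dense union of divisors in every moduli space of polarized manifolds of $OG10$-type. For a smooth cubic fourfold $Y$ with hyperplane class $h$, set
\[
\pi_Y:=\Delta_Y-\tfrac13\sum_{i=0}^4h^i\times h^{4-i},\qquad \ft_Y:=(Y,\pi_Y)(1),\qquad \s_Y:=\one\oplus\ft_Y\oplus\one\tw2.
\]
The motive $\s_Y$ has the Hodge numbers of a K3 surface. We write $T(-)$ for transcendental lattices.

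\begin{thmB}
Let $X$ be a projective manifold of $OG10$-type whose N\'eron--Severi lattice contains a nonzero isotropic class, for example one with a Lagrangian fibration.
\begin{enumerate}
\item There is a smooth cubic fourfold $Y$ such that $\h(X)\simeq\Phi(\s_Y)$.
\item If $S$ is a projective K3 surface such that $T(S)_\Q$ and $T(X)_\Q$ are Hodge isometric, then $\h(X)\simeq\Phi(\h(S))$.
\end{enumerate}
The isotropic class and the surface $S$ exist for every projective $X$ of $OG10$-type with Picard number at least $5$.
\end{thmB}

This applies in particular to the intermediate Jacobian fibrations of \cite{LSV}. In both theorems it follows that the tenfold has a Chow--K\"unneth decomposition. It also follows that its motive is finite dimensional in the sense of Kimura if and only if that of $S$, respectively $Y$, is.

The key point for Theorem B is Proposition \ref{franchetta}. It controls the cycles of at least middle dimension on the first ten powers of the generic cubic fourfold, by means of the Cayley--Bacharach condition. This settles the case of the moduli spaces of \cite{LPZ2}. We reach the other manifolds by twisting the Lagrangian fibration, by specializing, and by changing the isotropic class.

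The Hodge-theoretic formula is an input of both proofs. We expect its form (\ref{llv}) to lift to Chow motives for every projective manifold of $OG10$-type, but we do not prove this. The remaining cases have an anisotropic N\'eron--Severi lattice of rank at most $4$. They include the very general polarized manifold.

\section{Notation and preliminaries}

\subsection{General notation and facts}
Chow groups have rational coefficients and $\h$ is contravariant. The base field is $\C$, except in \S\ref{cubic}. A correspondence \emph{factors through} a motive if it factors through a finite sum of Tate twists of that motive.

\begin{fact}\label{facts}
Let $X$ be a manifold of $OG10$-type.
\begin{enumerate}
\item We have $H^2(X,\Z)\simeq U\oplus\Lambda$, where $\Lambda=U^2\oplus E_8(-1)^2\oplus A_2(-1)$ \cite{Ra}. The period map is surjective, and $X$ is projective if it has a divisor class of positive square \cite{Hu1}.
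\item Two such manifolds with Hodge isometric lattices $H^2(-,\Z)$ are bimeromorphic \cite{On}. If they are projective, their Chow motives are then isomorphic \cite{Ri}.
\item If $X$ is projective and $H^2(X,\Q)\simeq V\oplus\Q(-1)^2$ as Hodge structures, then $H^*(X,\Q)\simeq\Phi(\Q\oplus V\oplus\Q(-2))$.
\end{enumerate}
\end{fact}

To see (3), put $\widetilde H=\Q\oplus H^2(X,\Q)\oplus\Q(-2)$. The decomposition $H^*(X)=V_{(5)}\oplus V_{(2,2)}$ of \cite{GKLR} gives
\begin{equation}\label{llv}
H^*(X,\Q)\oplus\widetilde H^{(3)}\tw2\oplus\widetilde H^{(2)}\tw3\simeq\widetilde H^{(5)}\oplus\mathbb S_{(2,2)}\widetilde H\tw1 .
\end{equation}
Now split $\Q(-1)^2$ off $\widetilde H$, expand the Schur functors and cancel.

\begin{lm}\label{spec}{\rm({\bf Specialization})}
Consider two families of motives over a ball, each of the form $\h(X_t)$, $\Phi(\h(S_t))$ or $\Phi(\s_{Y_t})$ for a smooth projective family. If they are isomorphic for very general $t$, then they are isomorphic for every $t$.
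\end{lm}

\begin{proof}
Locally the families come from a map to a product of Hilbert schemes of smooth varieties. Let $B$ be the smallest subvariety defined over $\overline\Q$ that contains the image. It is irreducible, and a very general $t$ maps to its generic point. Hence the motives are isomorphic over the geometric generic point of $B$. Specialization of cycles respects composition, so they are isomorphic at every point.
\end{proof}

\begin{lm}\label{span}
Let $E\to B$ be a morphism of projective varieties. Let $B_i\subseteq B$ be smooth closed subvarieties and let $\gamma_i\in\CH(E_{B_i})$. Assume that, for every geometric point $b$, the restrictions of the $\gamma_i$ with $b\in B_i$ span $\CH(E_b)$. Then, for every smooth $W$, the group $\CH(W\times E)$ is spanned by the refined products $z\cdot\gamma_i$ with $z\in\CH(W\times B_i)$.
\end{lm}

\begin{proof}
Consider a cycle lying over an irreducible closed subset $V\subseteq W\times B$, with generic point $\eta$. Rational Chow groups inject under field extensions. So the classes $[V]\cdot\gamma_i$ with $V\subseteq W\times B_i$ restrict to generators of $\CH(E_\eta)$. Subtract a combination of them and use Noetherian induction on $V$.
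\end{proof}

\subsection{The symplectic resolution}\label{res}
Let $Y$ be a K3 surface or a smooth cubic fourfold. We consider moduli spaces of semistable objects in $D^b(Y)$, respectively in the Kuznetsov component, for a generic stability condition. Given $v$ with $v^2=2$, set $F=M(v)$ and $M=M(2v)$. The fourfold $F$ is smooth. The complement $\Sigma$ of the stable locus $M^s\subset M$ is the bijective image of $\mathrm{Sym}^2F$. Blowing up $\Sigma$ gives the resolution $\wM\to M$, with exceptional divisor $E$. Its fibers are smooth quadric threefolds over the diagonal $F\subset\Sigma$, and are $\PP^1$ over the rest of $\Sigma$. See \cite{LS,PR1,MZ,LPZ2}.

\begin{lm}\label{boundary}{\rm({\bf Cycles on the exceptional divisor})}
There are cycles $k_1,k_2$ on $F^2\times_M\wM$, of dimensions $9,8$, and $k_3,k_4$ on $F\times_M\wM$, of dimensions $7,6$, with the following property. For $W$ smooth and projective, every correspondence from $W$ to $\wM$ supported on $W\times E$ has the form $\sum k_i\circ z_i$.
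\end{lm}

\begin{proof}
Let $k_1$ be the closure of the $\PP^1$-fibration over $F^2\setminus\Delta_F$, and let $k_3$ be the quadric fibration over $\Delta_F$. Put $k_2=\xi k_1$ and $k_4=\xi k_3$, with $\xi$ ample on $\wM$. The restriction of $k_1$ to any fiber over $F^2$ is a one-cycle of positive $\xi$-degree, by conservation of number. So Lemma \ref{span} applies to $F^2\times_M\wM\to F^2$. Finally, $F^2\times_M\wM\to E$ is proper and surjective, hence surjective on Chow groups after taking the product with $W$.
\end{proof}

\begin{fact}\label{markman}{\rm({\bf Markman's formula} \cite{Ma}; see \cite{MZh,FFZ} for Chow groups)}
Let $N$ be the moduli space of stable objects of a given class, of dimension $2n$. Let $P\to N$ be a Brauer--Severi fibration carrying a universal family $\m F$. Then
\[
[P\times_NP]=c_{2n}\bigl(-\RH(\m F_1,\m F_2)\bigr)\quad\text{in }\CH(P\times P),
\]
where $\RH$ is taken along $Y$.
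\end{fact}

\begin{rmk}\label{count}{\rm({\bf Counting factors}, cf.\ \cite{Bu})}
By Grothendieck--Riemann--Roch, each $\ch_i\RH(\m F_1,\m F_2)$ factors through $\h(Y)$, by way of correspondences built from $\ch(\m F)$. For $i\le1$ it is a sum of exterior products. An intersection product of correspondences factoring through $\h(Y^a)$ and $\h(Y^b)$ factors through $\h(Y^{a+b})$. Each monomial in the expansion of $c_{2n}$ has at most $n$ factors $\ch_i$ with $i\geq2$. Therefore $c_{2n}$ factors through $\h(Y^n)$.
\end{rmk}

\section{The motive of $\wM$ for a very general K3 surface}\label{k3}

In this section $(S,H)$ is a very general polarized K3 surface of arbitrary degree. Thus $NS(S)=\Z H$ and the Hodge group of $T(S)$ is $SO(21)$. The goal is Proposition \ref{k3main}.

\subsection{Tautological motives}
Let $R(S^k)\subset\CH(S^k)$ be the subring generated by the diagonals and the pull-backs of $H$. Let $o=H^2/\deg H^2$, and let $\ft=(S,\pi)$ be the transcendental summand of $\h(S)$. By the relations of \cite{BV}, the ring $R(S^k)$ is spanned by exterior products of the classes $1,H,o$ and $\pi$, and such cycles are stable under composition.

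Let $\m T$ be the pseudo-abelian category generated by the twists of the $\h(S^k)$, with only these cycles as morphisms. We call its objects and morphisms \emph{tautological}. A tautological morphism $\ft^{\otimes a}(i)\to\ft^{\otimes b}(j)$ is a combination of products of $\pi$ indexed by the matchings of $a+b$ points. It vanishes unless source and target have the same weight.

Let $\m T_a\subset\m T$ consist of the summands of sums of twists of $\h(S^a)$. The matchings of at most $20$ points give a basis of the corresponding invariants of $SO(21)$. Hence we have:

\begin{fact}\label{ff}
For $a\le10$ the Hodge realization is fully faithful on $\m T_a$. In particular $\m T_a$ is abelian and semisimple.
\end{fact}

Let $N=M_\sigma(w)$, where $w$ is primitive, of positive rank and positive square, and $\sigma$ is generic. Let $\m E$ be a universal object. If there is none, we pass to a $\mu_l$-gerbe carrying one, which does not change rational Chow groups. We normalize $\ch(\m E)$, by the exponential of a divisor class, so that $c_1(\m E)$ comes from $S$.

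A class on a product of such moduli spaces and copies of $S$ is called \emph{descendent} if it is the push-forward, along further copies of $S$, of a polynomial in the $\ch_i(\m E)$ and in tautological cycles. Divisor classes on $N$ are descendent, by Mukai's description of $NS(N)$. We say that $N$ is \emph{tautological} if, for all $k$, the descendent classes on $N\times S^k$ push forward into $R(S^k)$.

Expanding Markman's formula gives
\begin{equation}\label{pq}
\Delta_N=q\circ p,\qquad \h(N)\xrightarrow{\ p\ }A\xrightarrow{\ q\ }\h(N).
\end{equation}
Here $A$ is a sum of twists of motives $\h(S^k)$ and $q$ is descendent. The components of $p$ are monomials $\prod_{i=1}^k\ch_{a_i}(\m E)$, with one factor on each copy of $S$. If $N$ is tautological, then $p\circ q$ is a tautological projector, and we use it to regard $\h(N)$ as an object of $\m T$. Descendent correspondences between products of tautological moduli spaces and copies of $S$ are then morphisms of $\m T$. By Remark \ref{count}, we have $\h(N)\in\m T_n$, where $2n=\dim N$.

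\subsection{A Brill--Noether locus}\label{bn}
We use the Joyce--Song wall, as in the rank reduction of Feyzbakhsh and Thomas \cite{FT}. Let $v$ be primitive, of positive rank and positive square. Let $w\in\{v,2v\}$ have rank $r\geq2$. Set
\[
\m U=\m O_S(-nH)[1],\qquad u=v(\m U),\qquad\chi=(w,u),\qquad c=\chi-1 .
\]
We take $n\gg0$ such that $w+u$ is primitive. It suffices to make the coefficient of $H$ in $c_1(w+u)$ prime to $r-1$.

In the usual half-plane of stability conditions, the numerical wall between $v$ and $u$ is a semicircle which grows without bound with $n$. It therefore lies outside the largest walls for $v$ and $2v$. So at a point $\sigma_0$ of it, (semi)stability for the classes $v$ and $2v$ is Gieseker (semi)stability, and $\m U$ is stable of the same phase; see \cite[\S6]{MS}. Let $\m P$ be the abelian category of $\sigma_0$-semistable objects of that phase. Let $\sigma$ be generic and close to $\sigma_0$, on the side where $u$ has larger phase than $v$. Put
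\[
N=M_\sigma(w+u),\qquad Z=\{\m G\in N:\Hom(\m G,\m U)\neq0\},\qquad\iota:Z\hookrightarrow N.
\]

Since $\m U$ is simple in $\m P$, a point of $Z$ is an extension
\[
0\to\m F\to\m G\to\m U\to0
\]
in $\m P$, with $\m F$ a semistable sheaf of class $w$. Its subobjects have class $av$ or $av+u$. So such an extension is $\sigma$-stable if and only if it has no nonzero quotient with class in $\Z v$. We obtain a morphism $Z\to M(w)$. Its restriction $Z^s\to M(w)^s$ is a Brauer--Severi fibration with fibers $\PP\Ext^1(\m U,\m F)=\PP^c$.

By stability $\Ext^2(\m G,\m U)=\Hom(\m U,\m G)^*=0$ on $N$, and $\dim\Hom(\m G,\m U)=1$ on $Z$. Thus $Z$ is the degeneracy locus of the two-term complex $\m K=\RH(\m G,\m U)$, which has rank $1-c$. As $\dim N=w^2+2\chi$, the open set $Z^s$ has the expected codimension $c$. We shall see in \S\ref{ss} that its complement has smaller dimension. Let $\xi=-c_1(\m Hom(\m G,\m U))$ on $Z$. By the Porteous formula and the extension above,
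\begin{equation}\label{porteous}
\iota_*(\xi^a\cap[Z])=c_{c+a}(-\m K),\qquad\ch(\m F)=\ch(\m G)-e^{\xi}\ch(\m U).
\end{equation}
Hence $\iota_*$ sends polynomials in $\ch(\m F)$ and $\ch(\m G)$ on $Z\times S^k$ to descendent classes on $N\times S^k$.

\begin{pr}\label{taut}
Let $v$ be primitive, of positive rank and positive square, and let $\sigma$ be generic. Then $M_\sigma(v)$ is tautological.
\end{pr}

\begin{proof}
By Proposition \ref{wall} in the Appendix, the assertion does not depend on $\sigma$. We use induction on the rank. In rank one we may take a Hilbert scheme of points, where the assertion follows from \cite[Prop.\ 2.6]{Vo1}.

In higher rank, apply the construction above with $w=v$. The space $N$ has smaller rank, so it is tautological. Pull a descendent class on $M(v)\times S^k$ back to $Z\times S^k$ and multiply it by the $c$-th power of an ample class of $N$. This changes its push-forward to $S^k$ by a nonzero factor. By (\ref{porteous}), the result is the push-forward of a descendent class on $N\times S^k$.
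\end{proof}

\subsection{The strictly semistable locus}\label{ss}
From now on $v^2=2$ and $w=2v$. Then $\dim Z^s=10+c$ and $\dim N=10+2c$. Let $Z_\Sigma\subset Z$ be the preimage of $\Sigma$.

Let $B\to F^2$ be the $\PP^{\chi/2-1}$-fibration whose fiber over $(\m F_1,\m F_2)$ parametrizes the nonsplit extensions $\m G_2$ of $\m U$ by $\m F_2$. Let $\wZ\to B$ have fibers $\PP\Ext^1(\m G_2,\m F_1)$. A nonsplit extension of $\m G_2$ by $\m F_1$ has no nonzero quotient with class in $\Z v$, so it lies in $Z_\Sigma$. Conversely, any $\m G\in Z_\Sigma$ arises in this way from a stable subsheaf $\m F_1\subset\m F$ of class $v$. Thus $\wZ\to Z_\Sigma$ is proper and surjective.

We have $\Hom(\m G_2,\m F_1)=0$. The space $\Ext^2(\m G_2,\m F_1)$ has dimension one if $\m F_1\simeq\m F_2$, and is zero otherwise. So the fibers of $\wZ\to B$ are $\PP^{\chi/2+1}$ off the diagonal of $F^2$ and $\PP^{\chi/2+2}$ over it. Writing $\wZ_\Delta$ for the part over the diagonal, we get
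\begin{equation}\label{dims}
\dim\wZ=9+c,\qquad\dim\wZ_\Delta=6+c.
\end{equation}
In particular $\wZ$ has the expected dimension as the projectivized kernel of a two-term complex on $B$. Let $\xi_1,\xi_2$ be the hyperplane classes of the two steps. By the Porteous formula, the classes $\xi_1^a\xi_2^b[\wZ]$ and $\xi_1^a\xi_2^b[\wZ_\Delta]$ push forward to descendent classes on $F^2$ and $F$.

View these classes as correspondences from $F^2$ and $F$ to $N$, and let $j:A_\Sigma\to\h(N)$ be their sum. Here $A_\Sigma$ is a sum of twists of $\h(F^2)$ and $\h(F)$, so $A_\Sigma\in\m T_4$. By Lemma \ref{span}, a correspondence from any smooth projective $W$ to $N$ is supported on $W\times Z_\Sigma$ if and only if it has the form $j\circ z$.

\begin{lm}\label{J}
The morphism $j$ is tautological. Moreover $A_\Sigma=J\oplus J'$ in $\m T_4$, where $j$ vanishes on $J'$ and is a split monomorphism of $\m T$ on $J$.
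\end{lm}

\begin{proof}
Let $p:\h(N)\to A$ be as in (\ref{pq}). On $\wZ$ we have, before normalization,
\[
\ch(\m G)=e^{\xi_2}\ch(\m F_1)+e^{\xi_1}\ch(\m F_2)+\ch(\m U).
\]
So the components of $p\circ j$ are sums of classes $y\,z_1\cdots z_k$ on $F^2\times S^k$, or on $F\times S^k$. Here $y$ is a descendent class on $F^2$ or $F$, and $z_i$ is a homogeneous component of $\ch(\m F_1)$, $\ch(\m F_2)$ or $\ch(\m U)$ on the $i$-th copy of $S$. Thus $p\circ j$ is tautological, and so is $j=q\circ p\circ j$.

Split each $\h(S)$ into $\ft$ and Tate motives. The projection of $z_i$ to $\ft$ vanishes if $z_i$ has codimension at most one. Hence a component of $p\circ j$ with $l$ factors $\ft$ is a tautological class of codimension at least $2l$ in $\h(F^2)\otimes\ft^{\otimes l}$ or $\h(F)\otimes\ft^{\otimes l}$. These objects have weights at most $16+2l$, so the component vanishes for $l>8$. Therefore $p\circ j$ lands in a direct summand of $A$ that belongs to $\m T_8$. The splitting follows from Fact \ref{ff}.
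\end{proof}

We regard $J$ as a summand of $\h(N)$, with a tautological projector $p_J$.

\subsection{The main summand}
The resolution $\wM\to M$ is semismall. By \cite{dCM},
\begin{equation}\label{semismall}
\h(\wM)\simeq I\oplus\h(F)^{(2)}\tw1\oplus\h(F)\tw3.
\end{equation}
The three projectors are symmetric and form a basis of $\CH_{10}(\wM\times_M\wM)$. The last two span the cycles lying over $\Sigma$. Let $e_I$ be the first one.

Let $\alpha$ be the closure in $\wM\times N$ of the graph of $Z^s\to M^s$, viewed as a correspondence from $\wM$ to $N$. The cycle $\alpha^t\circ\alpha$ is supported on $\wM\times_M\wM$. Over $M^s$ it is $\kappa$ times the diagonal, where $\kappa$ is the degree of $[Z]=c_c(-\m K)$ on a fiber $\PP^c$. There $\m K$ is, in $K$-theory and up to a twist, a trivial class plus $\m O(1)^{\oplus2}$. The twist is irrelevant because $-\m K$ has rank $c-1$. So $\kappa=(-1)^c(c+1)\neq0$. Set
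\[
\beta=\alpha\circ e_I,\qquad e=\kappa^{-1}\beta\circ\beta^t.
\]
Then $\beta^t\circ\beta=\kappa e_I$, and $e$ is a projector of $\h(N)$ with image $I\tw c$. It is supported on $Z\times_MZ$, so it maps $J$ into $J$. We study the two diagonal blocks of $e$.

\begin{lm}\label{block1}
The image of $e|_J$ is isomorphic to an object of $\m T_4$.
\end{lm}

\begin{proof}
The correspondence $\beta^t$ takes cycles supported on $Z_\Sigma$ to cycles supported on $E$, and $\beta$ does the converse. Also $e\circ\beta=\beta$. By Lemma \ref{boundary}, a correspondence therefore lands in the image of $e|_J$ if and only if it has the form $\sum\beta\circ k_i\circ z_i$. As $\m T_4$ is semisimple, it suffices to show that the $\beta\circ k_i$ are tautological.

For $i=1,2$ these are cycles of dimension $9+c$ and $8+c$ on $F^2\times_MZ$. That variety is covered by two copies of $\wZ$, which differ by exchanging the factors of $F^2$. By (\ref{dims}), removing $\wZ_\Delta$ does not affect the Chow groups of $\wZ$ in these dimensions. So they are spanned by $[\wZ]$ and its products with $\xi_1$, $\xi_2$ and divisors of $F^2$.

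For $i=3,4$ we get cycles of dimension $7+c$ and $6+c$ on the image of the irreducible variety $\wZ_\Delta$. They are multiples of the image of $[\wZ_\Delta]$. In all cases $\beta\circ k_i$ is $j$ composed with a tautological morphism.
\end{proof}

\begin{lm}\label{block2}
The projector $\bar e=(1-p_J)\,e\,(1-p_J)$ is tautological, and its image lies in $\m T_5$.
\end{lm}

\begin{proof}
Let $\gamma=c_{10}(-\RH(\m F_1,\m F_2))\cap[Z\times Z]$, where now $\m F_1,\m F_2$ are the two pull-backs of the family $\m F$ on $Z$. Put $\Gamma=\kappa^{-1}(\iota\times\iota)_*\gamma$. By Remark \ref{count} and (\ref{porteous}), the correspondence $\Gamma$ factors through $\h(S^5)$ by way of tautological morphisms.

The set $D=Z^s\times_{M^s}Z^s$ is irreducible and closed of codimension $10$ in $Z\times Z^s$. On its complement $-\RH(\m F_1,\m F_2)$ is the class of a vector bundle of rank $8$. Hence $\gamma$ restricts to a multiple $\mu[D]$ on $Z\times Z^s$.

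By Fact \ref{markman}, $(\mu-1)[D]=0$ on $Z^s\times Z^s$. If $[D]$ vanished there, the diagonal of $\wM$ would be supported on $E\times\wM\cup\wM\times E$ and would act as zero on $H^{10,0}(\wM)$. So $\mu=1$. It follows that $e-\Gamma$ is supported on $N\times Z_\Sigma$, so that $(1-p_J)(e-\Gamma)=0$. Thus $\bar e=(1-p_J)\,\Gamma\,(1-p_J)$.
\end{proof}

\begin{pr}\label{k3main}
If $(S,H)$ is very general and $v$ has positive rank, then $\h(\wM)\simeq\Phi(\h(S))$.
\end{pr}

\begin{proof}
The projector $e$ is block triangular, hence conjugate to its block diagonal part. By Lemmas \ref{block1} and \ref{block2} and by (\ref{semismall}), the Chow motive $\h(\wM)$ is isomorphic to an object of $\m T_5$. We have $H^2(\wM,\Q)\simeq H^2(S,\Q)\oplus\Q(-1)^2$ by \cite{PR1}. By Fact \ref{facts}(3), this object and $\Phi(\h(S))\in\m T_5$ have isomorphic realizations. Now apply Fact \ref{ff}.
\end{proof}

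\section{The motive of $\wM$ for a very general cubic fourfold}\label{cubic}

Let $K$ be the function field of the affine space $H^0(\PP^5,\m O(3))$, and let $Y$ be the generic cubic over $K$. A very general complex cubic is obtained from $Y_{\overline K}$ by a field isomorphism $\overline K\simeq\C$. We fix one, and use it to define Hodge realizations. The cubic contains no plane, and its lines form a family of dimension $4$.

\subsection{Cycles on the powers of the generic cubic}
A tuple of points of $\PP^5$, possibly with repetitions, is \emph{Cayley--Bacharach} if every cubic through all but one of its entries passes through the remaining one. We use the following case of \cite[Thm.\ 1.3]{LU}. If $j$ distinct points are Cayley--Bacharach, then they are collinear for $j\le7$, and they lie on a plane or on two lines for $j\le10$.

\begin{lm}\label{cb}
For $1\le j\le10$, the Cayley--Bacharach $j$-tuples of distinct points of $Y$ form a family of dimension less than $2j$.
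\end{lm}

\begin{proof}
If the points are collinear, then $j\geq5$ and the line lies in $Y$. The dimension is then at most $4+j<2j$. If they lie on two skew lines, then the points on each line are Cayley--Bacharach, and the same estimate applies to each line.

There remains the case of $j\in\{8,9,10\}$ points on a plane section $C$ of $Y$. The plane sections form a flat family over a Grassmannian of dimension $9$. So the pairs consisting of $C$ and $j$ points on it form an irreducible variety of dimension $9+j$. This settles $j=10$. Nine general points of a smooth plane cubic impose independent conditions on cubics, which settles $j=9$.

Let $j=8$, and let $\m I\subset\m O_C$ be the ideal of the points. If $C$ is integral, then $H^1(C,\m I(3))^*=\Hom(\m I(3),\m O_C)=0$ because $\chi(\m I(3))>\chi(\m O_C)$. The points would then impose independent conditions. So $C$ contains a line. Such planes form a family of dimension at most $4+3$, and $7+8<16$.
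\end{proof}

The next proof refines the stratified bundle argument which Fu, Laterveer and Vial \cite{FLV} use for the Franchetta property of low powers of $Y$.

\begin{pr}\label{franchetta}{\rm({\bf Cycles of at least middle dimension})}
Let $k\le10$. The group $(\pi_Y^{\otimes k})_*\CH_d(Y^k)$ vanishes for $d>2k$. For $d=2k$ it is spanned by the products of $\pi_Y$ indexed by the matchings of the $k$ factors.
\end{pr}

\begin{proof}
Let $P_r\subset(\PP^5)^k$ be the locus of tuples imposing exactly $r$ conditions on cubics. Let $Y^k_r$ be the corresponding stratum of $Y^k$, so that $Y^k_{\le r}$ is closed. The cubic forms vanishing on a tuple form a vector bundle over $P_r$, and $Y^k_r$ is the generic fiber of its projection to $H^0(\m O(3))$. Hence the pull-back $\CH(P_r)\to\CH(Y^k_r)$ is surjective.

Let $C_i\subset P_r$ be the closed subset where omitting the $i$-th point lowers the number of conditions. It is open in $P'_{r-1}\times\PP^5$, where $P'_{r-1}$ is the analogous locus of $(k-1)$-tuples. So $\CH(C_i)$ is spanned by the restrictions of products $Z'\times L$, with $L\subseteq\PP^5$ linear. The pull-back of such a class to $Y^k_r$ extends to a cycle $z'\times(Y\cap L)$ on $Y^k_{\le r}$. This cycle is killed by $\pi_Y$ acting on the $i$-th factor.

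The tuples outside all the $C_i$ are the Cayley--Bacharach ones. By the localization sequence and induction on $r$, our group is therefore spanned by the projections of $d$-dimensional subvarieties $W\subset Y^k$ whose general point is Cayley--Bacharach.

Let $\Gamma$ be the set of distinct entries of a general point of $W$. Let $\Gamma_0\subseteq\Gamma$ consist of the points that occur in a linear relation among the conditions imposed by $\Gamma$. Then $\Gamma_0$ is empty or Cayley--Bacharach, and every point of $\Gamma\setminus\Gamma_0$ appears at least twice in the tuple. By Lemma \ref{cb},
\[
\dim W\le2|\Gamma_0|+4|\Gamma\setminus\Gamma_0|\le2k,
\]
and the first inequality is strict unless $\Gamma_0=\emptyset$. So $\dim W=2k$ only when $W$ is the product of diagonals given by a matching.
\end{proof}

Let $\m C_a$ be the full subcategory of Chow motives over $K$ formed by the summands of sums of twists of $\h(Y^a)$.

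\begin{lm}\label{lift}
Two objects of $\m C_5$ with isomorphic Hodge realizations are isomorphic.
\end{lm}

\begin{proof}
Let $a,b\le5$ and $k=a+b$. A morphism $\ft_Y^{\otimes a}(i)\to\ft_Y^{\otimes b}(j)$ is a cycle on $Y^k$ of dimension $2k+(b-j)-(a-i)$. By Proposition \ref{franchetta} it vanishes if it raises the weight. If it preserves the weight, it is a combination of matchings. These give a basis of the morphisms of Hodge structures, since the Hodge group is $SO(22)$.

Hence the realization is full on $\m C_5$. On a sum of motives $\ft_Y^{\otimes a}(i)$, the endomorphisms with zero realization strictly lower the weight, so they are nilpotent. The same then holds on direct summands. Lift an isomorphism of realizations and its inverse. Both composites are unipotent, hence invertible.
\end{proof}

\subsection{The moduli space in the Kuznetsov component}
Let $v=\lambda_1+\lambda_2$, and let $F$, $M$ and $\wM$ be the varieties of \S\ref{res} for the standard stability condition, as in \cite{LPZ2}. This stability condition does not depend on the line used to construct it \cite[Prop.\ 2.6]{LPZ1}. So the open substacks of semistable objects in the stack of complexes on $Y_{\overline K}$ are Galois invariant. They descend to $K$, and so do their projective good moduli spaces, the blow-up $\wM$ and the cycles of Lemma \ref{boundary}.

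For any smooth cubic, let $V(Y)$ be the lattice $H^4_{\rm prim}(Y,\Z)(1)$ with the sign of the form reversed. It is isometric to $\Lambda$. By \cite{GGO}, the Mukai morphism gives a Hodge isometric embedding
\begin{equation}\label{mukai}
V(Y)\hookrightarrow H^2(\wM,\Z).
\end{equation}

\begin{pr}\label{cubicmain}
For a very general cubic fourfold $Y$, we have $\h(\wM)\simeq\Phi(\s_Y)$.
\end{pr}

\begin{proof}
We work over $K$. Choose a Brauer--Severi fibration $P\to M^s$, of relative dimension $a$, carrying a universal family $\m F$. Choose a smooth projective compactification $\overline P\to\wM$ with an ample class $\xi$, and extend $\ch(\m F)$ to a cycle on $\overline P\times Y$. The Riemann--Roch expression for Markman's class then defines a cycle on $\overline P\times\overline P$. Divisors on this product are sums of pull-backs, because $H^1(\overline P,\m O)=0$. So the cycle factors through $\h(Y^5)$, as in Remark \ref{count}.

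Multiply it by $\xi^a\times\xi^a$ and push forward to $\wM\times\wM$. By Fact \ref{markman}, the result is a nonzero multiple of the diagonal over $M^s\times M^s$. The same argument for $F$ shows that $\h(F)\in\m C_2$.

By Lemma \ref{boundary} and its transpose, cycles supported on $\wM\times E$ or $E\times\wM$ factor through $\h(F^2)\oplus\h(F)\in\m C_4$. Hence the identity of $\h(\wM)$ factors through an object of $\m C_5$, so $\h(\wM)\in\m C_5$. We conclude by (\ref{mukai}), Fact \ref{facts}(3) and Lemma \ref{lift}.
\end{proof}

\section{Lagrangian fibrations and isotropic classes}

\subsection{Twisting a fibration with integral fibers}
Let $f:J\to B=\PP^5$ be a Lagrangian fibration with integral fibers on a projective manifold of $OG10$-type, with symplectic form $\sigma_J$. For $t\in\C$, let $J_t$ be the degenerate twistor deformation with period $\sigma_J+t\,f^*c_1(\m O(1))$.

We use three results of Abasheva and Abasheva--Rogov; see \cite[Thm.\ A and \S2.2]{Ab}. The manifold $J_t$ is K\"ahler. It is the twist of $J$ by a class in $H^1(B,Aut^0_{J/B})$, where $Aut^0_{J/B}$ is the analytic sheaf of flows of vertical vector fields. It is projective if and only if this class is torsion.

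For a cohomological version of the next lemma, see \cite{Bai}.

\begin{lm}\label{twist}
If $J_t$ is projective, then $\h(J_t)\simeq\h(J)$.
\end{lm}

\begin{proof}
By \cite[Thm.\ 2]{AF}, a smooth commutative group scheme $P/B$ with connected fibers acts on $J$, and the smooth locus of $f$ is a $P$-torsor. Its Lie algebra is the sheaf of vertical vector fields \cite[\S2.3]{dCRS}, so its sheaf of holomorphic sections is $Aut^0_{J/B}$.

The twisting class is killed by some $n>0$. So it comes from $H^1(B,P[n])$, and this group is the same in the analytic and \'etale topologies. We obtain an algebraic $P$-torsor $g:Q\to B$ and a morphism $\nu:Q\to P$ which is, \'etale locally on $B$, multiplication by $n$. As $\nu$ is separated and quasi-finite, $Q$ is a scheme. By GAGA, $f_t:J_t\to B$ is the algebraic twist of $J$ by $Q$. In particular $J$ and $J_t$ become isomorphic after base change to $Q$.

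We work with rational \'etale motives over $B$ \cite{CD}. Write $M(Q)=g_\sharp\one$, and similarly $M(P)$. By \cite{AHP}, $M(P)$ is a finite sum of summands on which multiplication by $n$ acts by powers of $n$. So $\nu_*:M(Q)\to M(P)$ is an isomorphism, as this can be checked \'etale locally. Let $\epsilon=\nu_*^{-1}\circ0_*:\one\to M(Q)$, where $0$ is the zero section.

Proper base change gives an isomorphism $\theta:g^*f_*\one\to g^*f_{t*}\one$. By adjunction we obtain the second arrow in
\[
f_*\one\xrightarrow{\ \epsilon\otimes1\ }M(Q)\otimes f_*\one\longrightarrow f_{t*}\one .
\]
\'Etale locally, $g$ has a section $\tau$ with $\nu\tau=0$. Then $\epsilon=\tau_*$ and the composite is $\tau^*\theta$. So the composite is an isomorphism. Push it forward to the point, and use that Chow motives embed fully faithfully in motives over $\C$.
\end{proof}

\subsection{The period of an isotropic class}
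Let $X$ be projective of $OG10$-type, and let $\ell\in NS(X)$ be primitive and isotropic. Set $V(X,\ell)=\ell^\perp/\ell$, with its induced Hodge structure. The discriminant $3$ of $H^2(X,\Z)$ is squarefree, so $\ell$ has divisibility one. Hence $H^2(X,\Z)=U\oplus V$ with $\ell\in U$, and $V\simeq V(X,\ell)\simeq\Lambda$ as lattices.

Let $\m D$ be the period domain of $\Lambda$. By \cite{La,Lo}, a point of $\m D$ is the period $V(Y)$ of a smooth cubic if and only if it has no Hodge class of square $-2$, and none of square $-6$ and divisibility $3$.

\begin{pr}\label{period}
Let $(X,\ell)$ and $(X',\ell')$ be two such pairs, and let $Y$ be a smooth cubic fourfold.
\begin{enumerate}
\item If $V(X,\ell)$ is Hodge isometric to $V(Y)$, then $\h(X)\simeq\Phi(\s_Y)$.
\item If $V(X,\ell)$ is Hodge isometric to $V(X',\ell')$, then $\h(X)\simeq\h(X')$.
\end{enumerate}
\end{pr}

\begin{proof}
We first prove (1) for $Y$ very general. Let $f:J\to\PP^5$ be Voisin's compactification of the twisted intermediate Jacobian fibration of $Y$ \cite{Vo2}. It is locally isomorphic over $\PP^5$ to the fibration of \cite{LSV}, so its fibers are integral; see also \cite{ACLS}. It is birational to the manifold $\wM$ of \S\ref{cubic} by \cite[Thm.\ 1.3]{LPZ2}. So $\h(J)\simeq\Phi(\s_Y)$ by Proposition \ref{cubicmain}.

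Let $\ell_J$ be the primitive class proportional to $f^*c_1(\m O(1))$. The Hodge structure $V(Y)$ is irreducible, so (\ref{mukai}) embeds it in $V(J,\ell_J)$. Both lattices have rank $22$ and discriminant $3$, so they coincide.

Using the splittings $U\oplus V$, lift the Hodge isometry $V(X,\ell)\simeq V(J,\ell_J)$ to an isometry $H^2(X,\Z)\simeq H^2(J,\Z)$ taking $\ell$ to $\ell_J$. It takes the period of $X$ to the period of some $J_t$. By Fact \ref{facts}, the manifold $J_t$ is projective and $\h(X)\simeq\h(J_t)$. Lemma \ref{twist} completes this case.

In general, let $h$ be an ample class on $X$. Then $(h,\ell)\neq0$, so $\{h,\ell\}^\perp\to V(X,\ell)$ is a rational isometry. By local Torelli, a ball around $V(X,\ell)$ in $\m D$ carries a projective deformation of $(X,\ell)$ realizing all the nearby periods. The same holds for $(X',\ell')$, and for $Y$ by local Torelli for cubics. A very general point of the ball is the period of a very general cubic. At such a point both (1) and (2) follow from the case already proved. Now apply Lemma \ref{spec}.
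\end{proof}

Some pairs $(X,\ell)$ do not have the period of a smooth cubic. The next lemma removes this difficulty.

\begin{lm}\label{cusp}{\rm({\bf Changing the isotropic class})}
Given $(X,\ell)$, there is a projective $X'$ of $OG10$-type with two primitive isotropic classes $\ell_1,\ell_2\in NS(X')$ such that $V(X',\ell_1)\simeq V(X,\ell)$, while $V(X',\ell_2)$ is the period of a smooth cubic fourfold.
\end{lm}

\begin{proof}
Write $V=V(X,\ell)$, with period $\sigma$. Let $A\subset V$ be the lattice of Hodge classes, which is negative definite, and let $T=A^\perp$. If $A=0$, take $X'=X$ and $\ell_1=\ell_2=\ell$. Otherwise choose a nonzero $a\in A$ which is orthogonal to no nonzero $b\in A$ with $|b^2|\le12$. Choose also a primitive $\tau\in T$. For $n\gg0$, the number $r=-(\tau^2+n^2a^2)/2$ is a positive integer.

Let $\ell_1,m$ be the standard basis of $U$. In $U\oplus V$ consider
\[
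\sigma'=\sigma-\frac{(\sigma,\tau)}r\,\ell_1,\qquad\ell_2=\ell_1+rm+\tau+na.
\]
Let $X'$ have period $\sigma'$. The classes $\ell_1,\ell_2$ are primitive, isotropic and orthogonal to $\sigma'$, and $(\ell_1,\ell_2)=r>0$. So $X'$ is projective, and $V(X',\ell_1)\simeq V$.

A Hodge class of $V(X',\ell_2)$ has a unique representative $z=ym+x$ with $y\in\Z$ and $x\in V$. The condition $(z,\sigma')=0$ means that $x=\mu\tau+b$, with $\mu=y/r$ and $b\in A_\Q$. As $x\in V$, we have $\mu\tau\in T^*$. So $\mu\in\frac1d\Z$, where $d=|T^*/T|$. The condition $(z,\ell_2)=0$ reads
\[
\mu(r+\tau^2)=-n(a,b).
\]
By the Cauchy--Schwarz inequality, $|\mu|\le C|b^2|^{1/2}/n$ with $C$ independent of $n$ and $z$. So for $n$ large we have $|z^2|=|\mu^2\tau^2+b^2|\geq|b^2|/2$.

Suppose that $|z^2|\le6$. Then $|b^2|\le12$, so $|\mu|<1/d$ for $n$ large, and $\mu=0$. It follows that $b\in A$ and $(a,b)=0$. By the choice of $a$ we get $b=0$, so $z=0$. Hence $V(X',\ell_2)$ has no Hodge class of square $-2$ or $-6$.
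\end{proof}

\section{Proofs of Theorems A and B}

\subsection{Proof of Theorem A}
The Hodge lattice $H^2(\wM,\Z)$ depends only on the Hodge lattice $v^\perp$ \cite{PR2,MZ}. By Fact \ref{facts}(2), we may therefore move $v$ by a Hodge isometry of the Mukai lattice, and use any generic polarization. We first make the rank of $v$ positive. We then twist by a large power of a generic polarization, so that $c_1(v)$ becomes a positive multiple of a primitive ample $2v$-generic class $H$.

Deform $(S,H)$ over a small disk whose very general point is a very general polarized K3 surface. The vector $v$ deforms along, and the relative moduli space has a simultaneous projective symplectic resolution \cite[\S2]{PR1}. The theorem follows from Proposition \ref{k3main} and Lemma \ref{spec}. \qed

\subsection{Proof of Theorem B}
Choose a primitive isotropic class $\ell\in NS(X)$. Let $X'$, $\ell_1$, $\ell_2$ be as in Lemma \ref{cusp}, with $V(X',\ell_2)\simeq V(Y)$. Proposition \ref{period} gives
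\[
\h(X)\simeq\h(X')\simeq\Phi(\s_Y),
\]
which proves (1).

The transcendental parts of $H^2(X,\Q)$, $H^2(X',\Q)$ and $V(Y)_\Q$ are Hodge isometric. Suppose that they are Hodge isometric to $T(S)_\Q$. By Witt cancellation, the algebraic Mukai lattice of the Kuznetsov component of $Y$ is rationally isometric to that of $S$. So it contains a nonzero isotropic vector, and the Kuznetsov component is the derived category of a twisted K3 surface \cite[Prop.\ 33.1]{BLMNPS}. By \cite[Thm.\ 0.4]{Bu}, the transcendental part of $\ft_Y$ is then the transcendental motive of a K3 surface $S'$ with $T(S')_\Q$ Hodge isometric to $T(S)_\Q$. Thus $\s_Y\simeq\h(S')$. Isogenous K3 surfaces have isomorphic Chow motives \cite{Hu2}, so $\s_Y\simeq\h(S)$. This proves (2).

Finally, let $X$ be projective of Picard number at least $5$. Then $NS(X)$ is isotropic by Meyer's theorem. The space $T(X)_\Q$ has signature $(2,k)$ with $k\le17$. By the Hasse--Minkowski theorem it embeds in the rational K3 lattice, since the codimension is at least $3$. The surface $S$ exists by the surjectivity of the period map for K3 surfaces. \qed

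\section{Appendix: wall-crossing for descendent classes}

\subsection{Independence of the stability condition}
The argument below is the master space method of Thaddeus \cite{Th} and Mochizuki \cite{Mo}; see also \cite{Jo}. We give it because we need an identity in $\CH(S^k)$ rather than one between numbers.

\begin{pr}\label{wall}
Let $w$ be a primitive Mukai vector of positive rank and positive square. The push-forward to $S^k$ of a given descendent class on $M_\sigma(w)\times S^k$ does not depend on the generic stability condition $\sigma$.
\end{pr}

\begin{proof}
It suffices to compare the moduli spaces $M_\pm$ on the two sides of a very general point $\sigma_0$ of a wall. Let $\m H$ be the rank two lattice of the wall. Let $\mathfrak M$ be the stack of $\sigma_0$-semistable objects of class $w$, with universal object $\m E$. It has a proper good moduli space $\overline M$ \cite{AHLH,BLMNPS}.

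{\bf A quotient presentation.}
By \cite[Thm.\ 5.7]{BM}, a primitive positive class of $\m H$ is represented by a $\sigma_0$-stable object unless it pairs negatively with an effective spherical class or pairs to $1$ with an isotropic class. So we can find a $\sigma_0$-stable object $\m Q$ with the phase of $w$ and larger mass. We can also arrange that it pairs nontrivially with the finitely many classes of stable factors of objects of $\mathfrak M$.

For these factors only $\Ext^1(\m Q,-)$ is nonzero. So this functor is exact and faithful on their extensions. It defines a vector bundle on $\mathfrak M$, of some rank $R$, on which all stabilizers act faithfully. Its frame bundle $Q$ is an algebraic space, affine over $\overline M$, and $\mathfrak M=[Q/GL_R]$. Put $G=SL_R$.

Let $L$ be the determinant line bundle attached to a nonzero class in $\m H\cap w^\perp$. Scalars act trivially on $L$. By the Hilbert--Mumford criterion, and after ordering the sides suitably, the semistable loci of $L^{\pm1}$ relative to $\overline M$ are the preimages of $M_\pm$. They consist of stable points.

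{\bf The master space.}
Let $Fl$ be the flag variety of $G$, with an ample line bundle $A$, and let $t>0$. Linearize $\PP(L^t\oplus L^{-t})\times Fl$ by $\m O(1)\boxtimes A$. Let $\mathbb M$ be the stack quotient by $G$ of the semistable locus relative to $\overline M$.

The stabilizer of a closed semistable orbit is reductive and lies in a Borel subgroup. So its identity component is a torus $T$, which must act trivially on the linearization. Up to conjugacy in the Borel subgroup, there is a finite list of possibilities for $T$ and for its weight on $L$, independent of $A$ and $t$. Away from the two sections of the $\PP^1$-bundle, the weight on $L$ is zero.

Choose $A$ with nonzero weight on every nontrivial torus of this list, and then take $t\gg0$. The linearization then has nonzero weight whenever $T\neq1$. So all stabilizers are finite, and $\mathbb M$ is a proper Deligne--Mumford stack. For $t\gg0$, the two sections give the flag bundles $Fl_\pm$ over $\mu_R$-gerbes over $M_\pm$.

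{\bf Localization.}
The stack $\mathbb M$ is smooth over $\mathfrak M$. It inherits the reduced perfect obstruction theory given by the derived determinant \cite{STV}. The obstruction space is the kernel of the trace $\Ext^2(\m E,\m E)\to H^2(\m O_S)$. This obstruction theory is equivariant for the action of $\C^*$ scaling the $\PP^1$-bundle.

The substacks $Fl_\pm$ are smooth, unobstructed fixed components. On any other fixed component, the action is absorbed by a one-parameter group of automorphisms of $\m E$ with nonzero weight on $L$. So $\m E$ splits there into at least two nonzero weight spaces $\m E_i$. The fixed part of the obstruction space is the kernel of the total trace on $\bigoplus\Ext^2(\m E_i,\m E_i)$. The trace on a single summand is a surjective cosection of it. By \cite{KL}, the virtual class of the component vanishes.

Multiply the given descendent class by the Euler class of the tangent bundle of $Fl$, and call the result $\tau$. The equivariant push-forward of $\tau\cap[\mathbb M]^{\rm vir}$ lies in $\CH(S^k)[z]$. By virtual localization \cite{GP,AKLPR}, it is the sum of the contributions of $Fl_+$ and $Fl_-$, whose normal line bundles have weights $z$ and $-z$. Taking the coefficient of $z^{-1}$ shows that $\tau$ has the same push-forward from $Fl_+\times S^k$ and from $Fl_-\times S^k$. These are the same nonzero multiple of the push-forwards of the descendent class from $M_+\times S^k$ and $M_-\times S^k$.
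\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A. Abasheva, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations II}, arXiv:2407.09178.

\bibitem{AHLH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem{ACLS} G. Ancona, M. Cavicchi, R. Laterveer, G. Sacc\`a, \emph{Relative and absolute Lefschetz standard conjectures for some Lagrangian fibrations}, arXiv:2304.00978.

\bibitem{AHP} G. Ancona, A. Huber, S. Pepin Lehalleur, \emph{On the relative motive of a commutative group scheme}, Algebr. Geom. 3 (2016).

\bibitem{AKLPR} D. Aranha, A. Khan, A. Latyntsev, H. Park, C. Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652.

\bibitem{AF} D. Arinkin, R. Fedorov, \emph{Partial Fourier--Mukai transform for integrable systems with applications to Hitchin fibration}, Duke Math. J. 165 (2016).

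\bibitem{Bai} D. Z. Bai, \emph{Topology of projective Tate--Shafarevich twists}, arXiv:2602.21554.

\bibitem{BLMNPS} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem{BM} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing}, Invent. Math. 198 (2014).

\bibitem{BV} A. Beauville, C. Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. 13 (2004).

\bibitem{Bu} T.-H. B\"ulles, \emph{Motives of moduli spaces on K3 surfaces and of special cubic fourfolds}, Manuscripta Math. 161 (2020).

\bibitem{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{DHKSV} B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann, E. Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

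\bibitem{dCM} M. A. de Cataldo, L. Migliorini, \emph{The Chow motive of semismall resolutions}, Math. Res. Lett. 11 (2004).

\bibitem{dCRS} M. A. de Cataldo, A. Rapagnetta, G. Sacc\`a, \emph{The Hodge numbers of O'Grady 10 via Ng\^o strings}, arXiv:1905.03217.

\bibitem{FT} S. Feyzbakhsh, R. P. Thomas, \emph{Rank $r$ DT theory from rank $1$}, J. Amer. Math. Soc. 36 (2023).

\bibitem{FFZ} S. Floccari, L. Fu, Z. Zhang, \emph{On the motive of O'Grady's ten-dimensional hyper-K\"ahler varieties}, arXiv:1911.06572.

\bibitem{FLV} L. Fu, R. Laterveer, C. Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, J. \'Ec. polytech. Math. 8 (2021).

\bibitem{GGO} F. Giovenzana, L. Giovenzana, C. Onorato, \emph{On the period of Li, Pertusi and Zhao's symplectic variety}, Canad. J. Math. 76 (2024).

\bibitem{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

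\bibitem{GKLR} M. Green, Y.-J. Kim, R. Laza, C. Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, arXiv:1906.03432.

\bibitem{HS} M. Hartlieb, S. Shah, \emph{Equivalences via twisted hyperholomorphic sheaves from transverse Lagrangian fibrations}, arXiv:2608.13403.

\bibitem{Hu1} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).

\bibitem{Hu2} D. Huybrechts, \emph{Motives of isogenous K3 surfaces}, Comment. Math. Helv. 94 (2019).

\bibitem{Jo} D. Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.

\bibitem{KL} Y.-H. Kiem, J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).

\bibitem{La} R. Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. 172 (2010).

\bibitem{LSV} R. Laza, G. Sacc\`a, C. Voisin, \emph{A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold}, Acta Math. 218 (2017).

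\bibitem{LS} M. Lehn, C. Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).

\bibitem{LU} J. Levinson, B. Ullery, \emph{A Cayley--Bacharach theorem and plane configurations}, arXiv:2102.08525.

\bibitem{LPZ1} C. Li, L. Pertusi, X. Zhao, \emph{Twisted cubics on cubic fourfolds and stability conditions}, Algebr. Geom. 10 (2023).

\bibitem{LPZ2} C. Li, L. Pertusi, X. Zhao, \emph{Elliptic quintics on cubic fourfolds, O'Grady 10, and Lagrangian fibrations}, arXiv:2007.14108.

\bibitem{Lo} E. Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. 177 (2009).

\bibitem{MS} E. Macr\`i, B. Schmidt, \emph{Lectures on Bridgeland stability}, in Moduli of curves, Springer, 2017.

\bibitem{MZh} A. Marian, X. Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem{Ma} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002).

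\bibitem{MZ} C. Meachan, Z. Zhang, \emph{Birational geometry of singular moduli spaces of O'Grady type}, Adv. Math. 296 (2016).

\bibitem{Mo} T. Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.

\bibitem{OG} K. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. 512 (1999).

\bibitem{On} C. Onorato, \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 31 (2022).

\bibitem{Pe} C. Pedrini, \emph{The Chow motive of LSV hyper-K\"ahler manifolds}, arXiv:2603.10894.

\bibitem{PR1} A. Perego, A. Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. 678 (2013).

\bibitem{PR2} A. Perego, A. Rapagnetta, \emph{Factoriality properties of moduli spaces of sheaves on abelian and K3 surfaces}, Int. Math. Res. Not. (2014).

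\bibitem{Ra} A. Rapagnetta, \emph{On the Beauville form of the known irreducible symplectic varieties}, Math. Ann. 340 (2008).

\bibitem{Ri} U. Rie\ss, \emph{On the Chow ring of birational irreducible symplectic varieties}, Manuscripta Math. 145 (2014).

\bibitem{STV} T. Sch\"urg, B. To\"en, G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).

\bibitem{Th} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).

\bibitem{Vo1} C. Voisin, \emph{On the Chow ring of certain algebraic hyper-K\"ahler manifolds}, Pure Appl. Math. Q. 4 (2008).

\bibitem{Vo2} C. Voisin, \emph{Hyper-K\"ahler compactification of the intermediate Jacobian fibration of a cubic fourfold: the twisted case}, arXiv:1611.06679.

\end{thebibliography}

\end{document}
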